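\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}

\title[The cohomology ring of the Hermitian curve]{The cohomology ring of the Hermitian curve is determined by its rational triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be the Hermitian curve over the field $\F$ of order $q^2$, and let $m$ be a divisor of $q+1$ prime to $6$. We determine the \'etale cohomology ring of $\cH$ over $\F$ with coefficients in $\mathbb Z/m$. Its triple product is the coboundary of an explicit function of three rational points: the logarithm of their Cartan invariant times the logarithm of their determinant. This gives a necessary condition for a maximal curve to be covered by $\cH$ in which the degree of the covering plays no role. We also construct coverings without using automorphisms: a curve dominated by a Picard modular surface is covered by the Hermitian curve modulo almost every inert prime $p$, with degree $O(p^2)$.
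\end{abstract}

\maketitle

\section{Introduction}\label{s1}

All curves below are smooth, projective and geometrically irreducible. Let $\F=\F_{q^2}$, where $q$ is a power of a prime $p$. A curve $\cX$ of genus $g$ over $\F$ is {\em $\F$-maximal} if it has $q^2+1+2qg$ rational points. The largest possible genus is $q(q-1)/2$, and only the Hermitian curve $\cH=\cH_{q+1}$ attains it \cite{Ih,RS}.

Every curve covered by $\cH$ over $\F$ is maximal \cite{La}. Giulietti and Korchm\'aros \cite{GK} showed that the converse fails. For $q=p$, Bartoli, Montanucci and Torres \cite{BMT} proved it for curves with more than $84(g-1)$ automorphisms, and asked whether it holds for the Fricke--Macbeath curve over $\F_{71^2}$. Beelen, Montanucci and Niemann \cite{BMN} have since found a counterexample with $q=11$. Ma and Wang found further families of counterexamples \cite{MW1}, and proved the converse for $q\ge125$ and $2g>q^{5/3}-2q+q^{2/3}$ \cite{MW2}.

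The non-covering proofs in these papers start by bounding the degree of a covering with the Riemann--Hurwitz formula. For a curve of fixed genus this bound has order $q^2$, and the arguments give no information. It is therefore useful to have invariants that a covering respects whatever its degree. The cohomology groups of a maximal curve over $\F$ depend only on its genus, so the first candidate is the cohomology {\em ring}. We compute this ring for $\cH$.

Put $\langle x,y\rangle=x_0y_0^q+x_1y_1^q+x_2y_2^q$, so that $\cH$ is the plane curve $\langle x,x\rangle=0$. Represent each rational point by a vector $P\in\F^3$. Its tangent line $\ell_P(x)=\langle x,P\rangle$ cuts out the divisor $(q+1)P$.

Let $m>1$ be a divisor of $q+1$ prime to $6$, and put $\Lambda=\mathbb Z/m$. A primitive $m$-th root of unity $\zeta\in\F$ identifies $\mu_m$ with $\Lambda$, and defines $\log:\F^*\to\Lambda$ by $z^{(q^2-1)/m}=\zeta^{\log z}$. A function $f$ whose divisor is divisible by $m$ has a Kummer class $(f)\in H^1(\cH,\Lambda)$. Define $t$ and $u_{PQ}$ by
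$$
(z)=(\log z)\,t\quad(z\in\F^*),\qquad u_{PQ}=(\ell_Q/\ell_P).
$$
For three distinct rational points put
\begin{align*}
\omega(P,Q,R)&=\log\big(\langle P,Q\rangle\langle Q,R\rangle\langle R,P\rangle\big),\\
D(P,Q,R)&=\omega(P,Q,R)\cdot\log\det(P,Q,R),
\end{align*}
with $D(P,Q,R)=0$ when the points are collinear. The function $\omega$ is the finite analogue of Cartan's angular invariant. Finally, let $\tau(a,b,c)\in\Lambda$ be the trace of the cup product $abc\in H^3(\cH,\Lambda)$, with the sign fixed in Section \ref{s2}.

\begin{theorem}\label{main}
The classes $t$ and $u_{PQ}$ generate $H^1(\cH,\Lambda)$. For distinct rational points $P,Q,R,S$ we have
\begin{align}
\tau(t,u_{PQ},u_{PR})&=-\omega(P,Q,R),\label{weil}\\
\tau(u_{PQ},u_{PR},u_{PS})&=D(Q,R,S)-D(P,R,S)\label{triple}\\
&\qquad+D(P,Q,S)-D(P,Q,R).\notag
\end{align}
These formulas determine the ring $H^*(\cH,\Lambda)$.
\end{theorem}

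The new part is \eqref{triple}; formula \eqref{weil} is a routine evaluation of the Weil pairing. If a prime $\ell$ does not divide $q(q+1)$, then $H^1(\cH,\mathbb Z/\ell)$ has dimension one and there is nothing to compute. So only the primes $2$, $3$ and $p$ are left out.

A curve over a finite field resembles a mapping torus, whose triple product records Johnson's homomorphism \cite{Jo}. The arithmetic counterpart is the Ceresa class \cite{HM}. Cup products on general curves over finite fields were studied by Bleher and Chinburg \cite{BC}. The use of Steinberg relations to compute cup products of units goes back to McCallum and Sharifi \cite{MS}. Our key step, Lemma \ref{steinberg}, shows that a relation of Milnor \cite[Lemma 1.3]{Mil} in the function field persists on the complete curve.

Section \ref{s4} concerns coverings. Proposition \ref{cover} gives the resulting necessary condition. Theorem \ref{picard} constructs coverings from the supersingular loci of Picard modular surfaces.

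These results fall short of the problem that motivates them. We do not decide whether a maximal curve not covered by $\cH$ exists for every large prime $q$, nor the question on the Fricke--Macbeath curve. We have not shown that any particular maximal curve violates our condition.

\section{Preliminary results}\label{s2}

Cohomology is \'etale with coefficients in $\Lambda$, and a bar denotes base change to $\overline\F$.

Let $\cX$ be $\F$-maximal of genus $g$, with Jacobian $J$. The Frobenius endomorphism of $J$ is $-q$ \cite{RS}. Hence $J(\F)=J[q+1]$, and Frobenius acts trivially on $H^*(\overline\cX)$. The Hochschild--Serre spectral sequence gives
\begin{equation}\label{hs}
0\to\Lambda t\to H^1(\cX)\to J[m]\to0,\qquad H^3(\cX)\cong\Lambda .
\end{equation}
If $\operatorname{div}f=mE$, then $(f)$ maps to the class of $E$.

The pairing $H^1(\cX)\times H^2(\cX)\to H^3(\cX)$ is perfect \cite[Ch.~V, \S2]{Mi}. Therefore the trilinear form $\tau_\cX$ on $H^1(\cX)$ determines the ring $H^*(\cX)$. This form is alternating because $m$ is odd. The form $\tau_\cX(t,\cdot,\cdot)$ is the cup product on $\overline\cX$, which is the Weil pairing $e_m$ up to a universal sign. We choose the sign of the trace so that
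\begin{equation}\label{sign}
\zeta^{\tau_\cX(t,a,b)}=e_m(a,b).
\end{equation}

\begin{lemma}\label{gen}
The classes $t$ and $u_{PQ}$ generate $H^1(\cH)$.
\end{lemma}

\begin{proof}
Suppose that the differences of rational points generate a subgroup of index $k$ in $J(\F)$. By class field theory, $\cH$ has a geometrically irreducible unramified covering of degree $k$ in which all rational points split. The Hasse--Weil bound for this covering reads
$$
k(q^3+1)\le q^2+1+2q+kq(q^2-q-2),
$$
that is, $k(q+1)^2\le(q+1)^2$. So $k=1$. Since $J(\F)=J[q+1]$, the classes $\frac{q+1}{m}(Q-P)$ generate $J[m]$. They are the images of the $u_{PQ}$ in \eqref{hs}.
\end{proof}

Note that $\log z^q=-\log z$ and $\log(-1)=0$. Thus $\log\langle P,Q\rangle$ is antisymmetric, the functions $\omega$ and $D$ are alternating, and
\begin{equation}\label{cocycle}
\omega(Q,R,S)-\omega(P,R,S)+\omega(P,Q,S)-\omega(P,Q,R)=0.
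\end{equation}

\begin{lemma}\label{pairing}
Formula \eqref{weil} holds. Moreover, $\omega(P,Q,R)=0$ if $P,Q,R$ are collinear.
\end{lemma}

\begin{proof}
If $\operatorname{div}f=m\sum a_xx$ and $\operatorname{div}h=m\sum b_xx$, then by \cite{Ho}
$$
e_m\big((f),(h)\big)=\prod_x(-1)^{ma_xb_x}\,\frac{h^{a_x}}{f^{b_x}}(x).
$$
Take $f=\ell_Q/\ell_P$ and $h=\ell_R/\ell_P$. Put $s=(q+1)/m$ and $T=\langle P,Q\rangle\langle Q,R\rangle\langle R,P\rangle$. The only sign is $(-1)^{(q+1)s}$, which equals $1$ in $\F$. The factors at $Q$, $R$ and $P$ multiply to
$$
\left(\frac{\langle Q,R\rangle}{\langle Q,P\rangle}\cdot
\frac{\langle R,P\rangle}{\langle R,Q\rangle}\cdot
\frac{\langle P,Q\rangle}{\langle P,R\rangle}\right)^{s}
=T^{(1-q)s}=\zeta^{-\omega(P,Q,R)}.
$$
With \eqref{sign} this gives \eqref{weil}.

The Gram determinant of $P,Q,R$ is $T+T^q$. For collinear points it vanishes, so $\log T=-\log T$. Hence $\log T=0$.
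\end{proof}

\begin{lemma}\label{steinberg}
Let $r\in\{2,3\}$, and let $x_0,\dots,x_r$ be non-zero sections of a line bundle on a curve $\cX$ over $\F$. Suppose that
\begin{enumerate}
\item[\rm(1)] $x_0+\dots+x_r=0$;
\item[\rm(2)] the divisor of each $x_i$ is divisible by $m$;
\item[\rm(3)] no two of the $x_i$ have a common zero.
\end{enumerate}
Then $(x_1/x_0)\cdots(x_r/x_0)=0$ in $H^r(\cX)$.
\end{lemma}

\begin{proof}
We first pass to a universal case. Let $Y$ be the open part of the Fermat variety $y_0^m+\dots+y_r^m=0$ in $\PP^r$ on which at most one coordinate vanishes. The group $G=\mu_m^{r+1}/\mu_m$ acts on $Y$. Write $H^*_G(Y)$ for equivariant cohomology, that is, the cohomology of the stack $[Y/G]$. The character by which $G$ acts on $y_i/y_0$ gives a class $\xi_i\in H^1_G(Y)$.

By (2), adjoining $m$-th roots of the functions $x_i/x_0$ defines an \'etale $G$-torsor over $\cX$. By (1) and (3), this torsor maps equivariantly to $Y$. The resulting morphism $\cX\to[Y/G]$ pulls $\xi_i$ back to $(x_i/x_0)$. So it suffices to prove that $\gamma=\xi_1\cdots\xi_r$ vanishes.

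The symmetric group $\Sigma=S_{r+1}$ acts on $[Y/G]$ by permuting the coordinates. Its order is invertible in $\Lambda$, so taking the sign-isotypic part of a $\Lambda[\Sigma]$-module is exact. The module $W=\operatorname{Hom}(G,\Lambda)$ is the standard representation, and $\bigwedge^rW$ is the sign character. Hence $\gamma$ lies in the sign part of $H^r_G(Y)$. We show that this part is zero.

Let $Z_i\subset Y$ be the divisor $y_i=0$. These divisors are smooth and disjoint, and $G$ acts freely on their complement. The quotient $U$ of that complement is $\PP^{r-1}$ minus $r+1$ hyperplanes in general position. The Gysin sequence
$$
\bigoplus_{i=0}^rH^{r-2}_G(Z_i)\longrightarrow H^r_G(Y)\longrightarrow H^r(U)
$$
is exact and $\Sigma$-equivariant.

The variety $U$ is affine of dimension $r-1$, so $H^r(\overline U)=0$. Hence $H^r(U)$ is a quotient of
$$
H^{r-1}(\overline U)=\textstyle\bigwedge^{r-1}W\cong W^\vee\otimes\operatorname{sgn}.
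$$
As $W^\vee$ has no invariants, $H^r(U)$ has no sign part.

The left-hand term is induced from the $S_r$-module $H^{r-2}_G(Z_0)$. It is enough to show that this module has no sign part. For $r=2$ it is the trivial module $\Lambda$. For $r=3$, let $I\cong\mu_m$ be the subgroup of $G$ that scales $y_0$. It fixes $Z_0$ pointwise, and $G/I$ acts freely on $Z_0$. This gives an exact sequence
$$
0\to H^1(Z_0/G)\to H^1_G(Z_0)\to\operatorname{Hom}(I,\Lambda).
$$
The group $S_3$ acts trivially on $I$. The curve $Z_0/G$ is a line minus three points, so $H^1(Z_0/G)$ is an extension of the standard representation of $S_3$ by $\Lambda t$. None of these modules has a sign part. Therefore $\gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

By Lemmas \ref{gen} and \ref{pairing} and duality, only \eqref{triple} remains. Call the four points $P_0,\dots,P_3$, and put $u_i=u_{P_0P_i}$. Let $\omega_i$ and $\Delta_i$ be the values of $\omega$ and $\det$ on the ordered triple obtained by omitting $P_i$. By \eqref{cocycle} and Cramer's rule,
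\begin{equation}\label{rel}
\omega_0=\omega_1-\omega_2+\omega_3,\qquad\sum_{i=0}^3(-1)^i\Delta_iP_i=0 .
\end{equation}
For $c_1,c_2,c_3\in\Lambda$, formula \eqref{weil} gives
\begin{equation}\label{expand}
\begin{split}
\tau(u_1+c_1t,\,&u_2+c_2t,\,u_3+c_3t)\\
&=\tau(u_1,u_2,u_3)-c_1\omega_1+c_2\omega_2-c_3\omega_3 .
\end{split}
\end{equation}

\subsection{Case: no three points are collinear}
All $\Delta_i$ are non-zero. Put $\lambda_i=\log\Delta_i$ and $x_i=(-1)^i\Delta_i^q\,\ell_{P_i}$. By \eqref{rel}, the sections $x_i$ of $\mathcal O_\cH(1)$ have sum zero. The divisor of $x_i$ is $(q+1)P_i$, so Lemma \ref{steinberg} applies with $r=3$. Since
$$
(x_i/x_0)=u_i+(\lambda_0-\lambda_i)t,
$$
the left side of \eqref{expand} vanishes for $c_i=\lambda_0-\lambda_i$. Using \eqref{rel} again, we get
$$
\tau(u_1,u_2,u_3)=\lambda_0\omega_0-\lambda_1\omega_1+\lambda_2\omega_2-\lambda_3\omega_3 .
$$
This is \eqref{triple}.

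\subsection{Case: three points are collinear}
Both sides of \eqref{triple} are alternating in the four points. We may therefore assume that $P_0,P_1,P_2$ lie on a line. Then $\Delta_3=0$, and $\omega_3=0$ by Lemma \ref{pairing}.

Choose a relation $b_0P_0+b_1P_1+b_2P_2=0$ with $b_i\in\F^*$, and put $\lambda_i=\log b_i$. Lemma \ref{steinberg}, with $r=2$ and $x_i=b_i^q\ell_{P_i}$, shows that
$$
\big(u_1+(\lambda_0-\lambda_1)t\big)\big(u_2+(\lambda_0-\lambda_2)t\big)=0 .
$$
Multiplying by $u_3$ and using \eqref{rel} and \eqref{expand}, we obtain
$$
\tau(u_1,u_2,u_3)=\lambda_0\omega_0-\lambda_1\omega_1+\lambda_2\omega_2 .
$$
If $P_3$ is off the line, we may take $b_i=(-1)^i\Delta_i$, and this is \eqref{triple}. If $P_3$ is on the line, all $\omega_i$ vanish and both sides of \eqref{triple} are zero. The theorem is proved. \qed

\medskip

On a hyperelliptic maximal curve, $\tau$ vanishes on the $(-1)$-eigenspace of the hyperelliptic involution. So it has the form $\kappa\wedge e$, where $\kappa$ is a linear form and $e=\tau(t,\cdot,\cdot)$. The Hermitian triple product never reduces to the Weil pairing in this way.

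\begin{proposition}\label{nontrivial}
Let $m\ge5$ be a prime divisor of $q+1$. There is no linear form $\kappa$ on $H^1(\cH)$ with $\tau=\kappa\wedge e$.
\end{proposition}

\begin{proof}
Suppose that $\kappa$ exists. Since $e$ has rank $q(q-1)\ge4$, the form $\kappa$ is unique and $\kappa(t)=1$. By uniqueness it is invariant under the unitary group.

Let $P,Q,R$ be distinct. If $\langle P,Q\rangle=\langle P,R\rangle$, Witt's theorem gives a unitary map that fixes $P$ and sends $Q$ to $R$. Then $\kappa(u_{QR})=\kappa(u_{PR})-\kappa(u_{PQ})=0$. Rescaling $R$, we find in general that
$$
\kappa(u_{QR})=\log\langle P,R\rangle-\log\langle P,Q\rangle .
$$
Hence $\omega(P,Q,R)=\log\langle Q,R\rangle-\kappa(u_{QR})$ does not depend on $P$. Taking $P$ on the line $QR$ shows that $\omega$ vanishes identically. By Lemmas \ref{gen} and \ref{pairing} this forces $e=0$, a contradiction.
\end{proof}

\section{On coverings of curves of small genus}\label{s4}

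Theorem \ref{main} also computes the triple products of curves covered by $\cH$, whether or not the covering is Galois.

\begin{proposition}\label{cover}
Let $f:\cH\to\cX$ be a covering over $\F$ that factors geometrically through no non-trivial unramified covering of $\cX$. Let $g$ be the genus of $\cX$.
\begin{enumerate}
\item[\rm(1)] The classes $t$ and $f_*u_{PQ}$ generate $H^1(\cX)$, and for $a,b\in H^1(\cX)$
$$
\tau_\cX(a,b,f_*u_{PQ})=\tau_\cH(f^*a,f^*b,u_{PQ}).
$$
\item[\rm(2)] The submodule $V=f^*H^1(\cX)$ of $H^1(\cH)$ is free of rank $2g+1$ and contains $t$. The products of two elements of $V$ lie in a submodule of $H^2(\cH)$ with $2g+1$ generators.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis makes $f^*$ injective on $H^1(\overline\cX)$. By duality, $f_*$ maps $H^1(\overline\cH)$ onto $H^1(\overline\cX)$. Now (1) follows from \eqref{hs}, Lemma \ref{gen} and the projection formula.

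Since $f^*t=t$, the map $f^*$ is also injective on $H^1(\cX)$. The products in (2) lie in $f^*H^2(\cX)$, and $H^2(\cX)$ is free of rank $2g+1$.
\end{proof}

We turn to the construction of coverings. Let $K$ be an imaginary quadratic field. A {\em Picard modular surface} for $K$ is the quotient of the complex $2$-ball by a congruence subgroup of the unitary group of a Hermitian form of signature $(2,1)$ over $K$.

\begin{theorem}\label{picard}
Let $\cX$ be a curve of positive genus over a number field. Suppose that over $\overline{\mathbb Q}$ it is dominated by a Picard modular surface for $K$. Then there is a constant $c$ with the following property. For all but finitely many primes $p$ inert in $K$, every reduction of $\cX$ at a prime above $p$ is covered by $\cH_{p+1}$ over $\overline\F_p$, with degree at most $c(p^2-1)$.
\end{theorem}

This is a short deduction from Vollaard's description of the supersingular locus. We use the following facts; see \cite{Lar,Vo} and the account in \cite{dSG}. Let $S$ be a connected Picard modular surface of full level $N\ge3$, with smooth compactification $\overline S$ and boundary $C$.
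\begin{enumerate}
\item[(a)] The boundary is a disjoint union of elliptic curves of negative self-intersection. The automorphic line bundle $\cL$ satisfies $K_{\overline S}+C\equiv3\cL$. A power of $\cL$ is the pull-back of an ample bundle under the contraction of $C$.
\item[(b)] Let $p\nmid2N$ be inert in $K$. Then $\overline S$ has good reduction above $p$. The supersingular locus $Z$ is a reduced divisor, disjoint from $C$, with $Z\equiv(p^2-1)\cL$.
\item[(c)] After enlarging the level by a suitable factor prime to $p$, each component of $Z$ is isomorphic to $\cH_{p+1}$. It meets the rest of $Z$ in $p^3+1$ points, and at each of them it crosses $p$ other components transversally.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{picard}]
We may assume that the dominating surface is $S$ as above. Since $\cX$ has positive genus, the dominant map extends to a morphism $\varphi:\overline S\to\cX$. Let $\Phi$ be a general fibre.

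By (a), $\cL\cdot\Phi>0$, and there are positive integers $c,b$ such that $A=c\cL-bC-\Phi$ is ample. After excluding finitely many primes, $\varphi$ has good reduction, $A$ stays ample, and intersection numbers are preserved. We now work modulo a remaining inert prime $p$.

By (b), $Z\cdot\Phi=(p^2-1)\,\cL\cdot\Phi>0$. So some component of $Z$ dominates $\cX$. Lift it to a component $Z_0\cong\cH_{p+1}$ at a level where (c) holds, and put $\lambda=\cL\cdot Z_0$. Adjunction gives $Z_0^2=p^2-p-2-3\lambda$. By (b) and (c),
$$
(p^2-1)\lambda=Z_0^2+p(p^3+1).
$$
Hence $(p^2+2)\lambda=p^4+p^2-2$, so $\lambda=p^2-1$.

The pull-back of $A$ has positive degree on $Z_0$, and $Z_0$ misses the boundary. Therefore the degree of $Z_0\to\cX$ is at most $c\lambda=c(p^2-1)$.
\end{proof}

\begin{corollary}
Let $E$ be an elliptic curve over a number field with complex multiplication by $K$. For all but finitely many primes $p$ inert in $K$, the reductions of $E$ above $p$ are covered by $\cH_{p+1}$ over $\overline\F_p$ with degree $O_E(p^2)$.
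\end{corollary}

\begin{proof}
Some Picard modular surface for $K$ has non-zero Albanese variety \cite{Sh}. The first cohomology of such a surface is described by Hecke characters of $K$ \cite{MR}, so its Albanese variety is isogenous over $\overline{\mathbb Q}$ to a power of $E$. Thus the surface dominates $E$, and Theorem \ref{picard} applies.
\end{proof}

\begin{question}
Let $m$ be a large prime divisor of $q+1$, and let $\tau$ be the form of Theorem \ref{main}. Which subspaces $V\subset H^1(\cH)$ of dimension $7$ contain $t$ and have $\dim(V\cdot V)\le7$? By Proposition \ref{cover}, an answer would restrict the maximal curves of genus $3$ covered by the Hermitian curve, for coverings of any degree.
\end{question}

\end{document}
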